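\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\wc}{\rightsquigarrow}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the pathwise argmin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hu_n(t)$ nearly minimize a random contrast $\LL_n(\cdot,t)$ for every
$t$ in a set $T$. The pathwise argmin theorem of Germain and Roueff gives
conditions under which the path $\hu_n$ converges weakly in the uniform metric.
We give a short proof that uses only the portmanteau theorem. The event that
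the limit path lies in a given closed set is expressed as the vanishing of a
Lipschitz functional of the limit contrast, and this yields both the
measurability of the limit and the convergence. The argument applies to any
metric parameter space and any set $T$. Functional central limit theorems for
the lasso and for other regularization paths follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_n$ be a contrast process on a parameter set $\Phi$, computed from $n$
observations, and let $J_n$ be a deterministic non-negative penalty. With each
weight $t\geq0$ one associates a minimizer $\hb_n(t)$ of
\begin{equation}\label{eq:pen}
\Lambda_n(\phi,t)=M_n(\phi)+t\,J_n(\phi),\qquad \phi\in\Phi .
\end{equation}
The map $t\mapsto\hb_n(t)$ is the \emph{regularization path}.

The best known instance is the lasso of \citet{Tib}, whose limit law for a
fixed weight and a fixed dimension was found by \citet{KF}. The whole lasso
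path can be computed efficiently \citep{EHJT} and the weight is usually chosen
afterwards from the data, so one also wants a limit law for the path.
\citet{GR} obtained such laws for a large class of contrasts and penalties.
All of them rest on their \emph{pathwise argmin theorem}
\citep[Theorem~3]{GR}, which extends the argmax theorem of
\citet[Theorem~2.7]{KP} and \citet[Theorem~3.2.2]{VW} to a family of contrasts
indexed by an arbitrary set $T$. Their proof first treats finite $T$ by the
classical theorem. It then builds a semimetric on $T$ from the asymptotic
equicontinuity of the contrasts, transfers this equicontinuity to the
minimizers, and concludes by a tightness criterion. For convex contrasts,
\citet{Kato} obtains the convergence of argmin processes by convexity
arguments and a representation theorem. A deterministic result on uniformly
separated minima appears in \citet[Lemma~4.4]{ABM}. For a single contrast, the
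argmax theorem has been extended to multiple maximizers by \citet{SS} and to
varying domains by \citet{Cox}.

Our purpose is to prove the pathwise argmin theorem directly, with no
finite-dimensional step, equicontinuity, almost sure representation or
convexity. Two of the ingredients are borrowed. Comparing the optimum over a
closed set with the overall optimum is the method of the classical argmax
theorem; see in particular \citet[Lemma~3.2.1]{VW}, which assumes a well
separated optimum and no compactness. Scoring a path by its worst excess
contrast over $t$ is the device that \citet{GR} use for finite $T$. They
abandon it for infinite $T$, because the paths with values in a compact set no
longer form a compact set. We observe that this compactness is not needed, and
that the same device proves the limit path to be Borel measurable.

The lasso shows what the theorem delivers. Let $y_k=x_k^T\beta+\varepsilon_k$,
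where $\beta\in\R^p$, the vectors $x_k$ are deterministic and the
$\varepsilon_k$ are i.i.d., centered, with variance $\sigma^2$.
In~\eqref{eq:pen} take $M_n(\phi)=n^{-1}\sum_{k=1}^n(y_k-x_k^T\phi)^2$ and
$J_n(\phi)=n^{-1/2}\|\phi\|_1$.

\begin{assumption}\label{as:lasso}
The matrices $C_n=n^{-1}\sum_{k=1}^nx_kx_k^T$ tend to a positive definite
matrix $C$, and $\max_{k\leq n}\|x_k\|^2=o(n)$.
\end{assumption}

For $U\sim\mathcal N(0,\sigma^2C)$, let $\hu(t)$ be the minimizer in $\phi$ of
\begin{equation}\label{eq:lassolim}
\LL(\phi,t)=-2U^T\phi+\phi^TC\phi+tJ(\phi),\qquad
J(\phi)=\sum_{j:\,\beta_j\neq0}\phi_j\sgn(\beta_j)
+\sum_{j:\,\beta_j=0}|\phi_j| .
\end{equation}

\begin{theo}[{\citealp[Theorem~2]{GR}}]\label{th:lasso}
Under Assumption~\ref{as:lasso}, $\sqrt n(\hb_n-\beta)$ converges weakly to
$\hu$ in the space of locally bounded functions from $[0,\infty)$ to $\R^p$,
with the topology of uniform convergence on compact sets.
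\end{theo}

Section~\ref{sec:argmin} contains the pathwise argmin theorem and its complete
proof. Sections~\ref{sec:pen} and~\ref{sec:path} state the central limit
theorems that it implies for penalized and for pathwise M-estimators, and
Section~\ref{sec:concl} concludes. These two applications and
Theorem~\ref{th:lasso} are derived in the appendix. No result of \citet{GR} is
used in any proof.

\section{The pathwise argmin theorem}\label{sec:argmin}

Weak convergence, written $\wc$, is understood as in \citet{VW}: the limit is
Borel measurable, while the terms of the sequence need not be. We write $P^*$
and $P_*$ for outer and inner probability, and $\ell^\infty(S)$ for the bounded
real functions on a set $S$ with the supremum norm. The only tool we need is
the portmanteau theorem \citep[Theorem~1.3.4]{VW}. It states that, for
arbitrary maps $X_n$ and a Borel map $X$ into a metric space,
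\begin{equation}\label{eq:port}
X_n\wc X\iff \limsup_nP^*(X_n\in F)\leq P(X\in F)
\ \text{ for every closed set }F .
\end{equation}

Let $(\Phi,d)$ be a metric space and $T$ a non-empty set. We give the set
$\Phi^T$ of all paths the uniform metric
\[
d_T(u,v)=1\wedge\sup_{t\in T}d(u(t),v(t)),
\]
and write $K^T$ for the set of paths with values in $K\subset\Phi$. By
convention $\inf\emptyset=+\infty$.

\begin{theo}\label{th:main}
Let $\LL_n$ and $\LL$ be real processes indexed by $\Phi\times T$, and let
$\hu_n$ and $\hu$ be $\Phi$-valued processes indexed by $T$. Suppose that:
\begin{enumerate}[\rm(i)]
\item for each compact $K\subset\Phi$, $\LL_n\wc\LL$ in
$\ell^\infty(K\times T)$;
\item for each compact $K\subset\Phi$ and each $\eta>0$, almost surely,
\[
\kappa(K,\eta):=\inf\bigl\{\LL(\phi,t)-\LL(\hu(t),t)\;:\;
t\in T,\ \phi\in K,\ d(\phi,\hu(t))\geq\eta\bigr\}>0 ;
\]
\item for each $\epsilon>0$, some compact $K$ satisfies
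$P_*(\hu\in K^T)\geq1-\epsilon$;
\item for each $\epsilon>0$, some compact $K$ satisfies
$\liminf_nP_*(\hu_n\in K^T)\geq1-\epsilon$;
\item $e_n:=\sup_{t\in T}\bigl\{\LL_n(\hu_n(t),t)
-\inf_{\phi\in\Phi}\LL_n(\phi,t)\bigr\}=o_{P^*}(1)$.
\end{enumerate}
Then, after a change on a null set, $\hu$ is a Borel map into $(\Phi^T,d_T)$,
and $\hu_n\wc\hu$ in this space.
\end{theo}

\begin{proof}
By (iii) and (iv), for each $m\geq2$ we can choose a compact set $K_m$ and a
measurable set $\Omega_m$ such that
\[
P(\Omega_m)\geq1-\tfrac1m,\qquad \hu\in K_m^T\ \text{ on }\Omega_m,\qquad
\limsup_nP^*(\hu_n\notin K_m^T)\leq\tfrac1m .
\]
By (ii), after removing a null set from $\Omega_m$, we have
$\kappa(K_m,\eta)>0$ on $\Omega_m$ for all rational $\eta>0$, hence for all
$\eta>0$. On the null set outside $\bigcup_m\Omega_m$, replace $\hu$ by a fixed
constant path.

Fix $m$ and a closed set $F\subset\Phi^T$. For $f\in\ell^\infty(K_m\times T)$,
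put
\[
\Psi(f)=1\wedge\inf_{v\in F\cap K_m^T}\ \sup_{(\phi,t)\in K_m\times T}
\bigl\{f(v(t),t)-f(\phi,t)\bigr\}.
\]
Taking $\phi=v(t)$ shows that $\Psi\geq0$. Each difference in braces is
$2$-Lipschitz in $f$, hence so is $\Psi$. We claim that
\begin{equation}\label{eq:key}
\text{on }\Omega_m,\qquad \hu\in F\iff\Psi(\LL)=0 .
\end{equation}
Indeed, as $\kappa(K_m,\eta)>0$ for all $\eta$, the point $\hu(t)$ minimizes
$\LL(\cdot,t)$ over $K_m$ for every $t$. So if $\hu\in F$, the choice $v=\hu$
gives $\Psi(\LL)=0$. If $\hu\notin F$, then, $F$ being closed, there is
$\eta>0$ such that each $v\in F$ satisfies $d(v(t),\hu(t))\geq\eta$ for some
$t$. Taking this $t$ and $\phi=\hu(t)$ gives
$\Psi(\LL)\geq1\wedge\kappa(K_m,\eta)>0$.

Since $\Psi(\LL)$ is measurable, \eqref{eq:key} shows that
$\{\hu\in F\}\cap\Omega_m$ is measurable. This holds for every $m$ and every
closed $F$, so $\hu$ is a Borel map.

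If $\hu_n\in F\cap K_m^T$, the choice $v=\hu_n$ gives $\Psi(\LL_n)\leq e_n$.
Thus, for $\delta>0$,
\[
\{\hu_n\in F\}\subset
\{\Psi(\LL_n)\leq\delta\}\cup\{\hu_n\notin K_m^T\}\cup\{e_n>\delta\}.
\]
The set $\{\Psi\leq\delta\}$ is closed, so (i), (v) and~\eqref{eq:port} give
$\limsup_nP^*(\hu_n\in F)\leq P(\Psi(\LL)\leq\delta)+1/m$. Letting
$\delta\downarrow0$ and using~\eqref{eq:key}, we get
\[
\limsup_nP^*(\hu_n\in F)\leq P(\Psi(\LL)=0)+\tfrac1m
\leq P(\hu\in F)+\tfrac2m .
\]
Let $m\to\infty$ and apply~\eqref{eq:port} once more.
\end{proof}

\begin{remark}\label{rem:cases}
Theorem~3 of \citet{GR} assumes (i)--(v) and, in addition, that $\LL$ is tight
and that $T$ is finite or $\Phi=\R^p$. Both cases are contained in
Theorem~\ref{th:main}. If $T$ is finite, $d_T$ induces the product topology.
If $\Phi=\R^p$, the space $\ell^\infty(T,\R^p)$ of bounded paths is closed in
$\Phi^T$, its norm topology is the one induced by $d_T$, and it contains all
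values of our version of $\hu$. By~\eqref{eq:port}, the convergence then holds
in $\ell^\infty(T,\R^p)$. (Should $\hu_n$ be unbounded, we reset it to $0$. By
(iv), this happens with outer probability tending to $0$.)
\end{remark}

\begin{remark}\label{rem:tight}
If $\LL$ is tight in each $\ell^\infty(K\times T)$, then~\eqref{eq:key} also
shows that $\hu$ is tight. After removing a null set from $\Omega_m$, the image
of $\Omega_m$ under $\LL$ in $\ell^\infty(K_m\times T)$ is separable. Choose
$\omega_1,\omega_2,\ldots\in\Omega_m$ whose images are dense in it, and let $F$
be the closure of the corresponding paths of $\hu$. By~\eqref{eq:key} and the
continuity of $\Psi$, we have $\Psi(\LL)=0$, and hence $\hu\in F$, on all of
$\Omega_m$. The set $F$ is separable, and it is complete as a closed subset of
$K_m^T$. A finite Borel measure on such a space is tight, so $\hu$ lies in some
compact subset of $F$ with probability at least $1-2/m$.
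\end{remark}

\begin{remark}
Avoiding equicontinuity also removes a difficulty in the original argument.
There, a semimetric $\rho$ making the contrasts asymptotically equicontinuous
is turned into $\tilde\rho(t,t')=\sup_\phi\rho((\phi,t),(\phi,t'))$, and the
tightness criterion requires $(T,\tilde\rho)$ to be totally bounded. This can
fail. Take $\Phi=\R$, $T=[0,1]$, $\LL_n(\phi,t)=\LL(\phi,t)=-1_{\{\phi=t\}}$
and $\hu_n(t)=\hu(t)=t$. All the hypotheses hold, but equicontinuity forces
$\rho((t,t),(t,t'))\geq\delta$ for some $\delta>0$ and all $t\neq t'$.
\end{remark}

\section{Penalized M-estimation}\label{sec:pen}

From now on $\Phi=\R^p$, and convergence of paths in $\ell^\infty(T,\R^p)$ is
understood as in Remark~\ref{rem:cases}. We consider estimators that are
uniformly consistent for a path $\beta$ and that nearly minimize the contrast:
\begin{equation}\label{eq:near}
\begin{gathered}
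\sup_{t\in T}\|\hb_n(t)-\beta(t)\|=o_{P^*}(1),\\
\sup_{t\in T}\Bigl\{\Lambda_n(\hb_n(t),t)
-\inf_{\phi}\Lambda_n(\phi,t)\Bigr\}=o_{P^*}(n^{-1}).
\end{gathered}
\end{equation}
In this section $\beta$ does not depend on $t$, the set $T\subset[0,\infty)$ is
compact, and $\Lambda_n$ is given by~\eqref{eq:pen} with
$M_n(\phi)=n^{-1}\sum_{k=1}^ng(\xi_k,\phi)$ for i.i.d.\ variables $\xi_k$. Write
\[
g(x,\beta+h)=g(x,\beta)+h^T\Delta(x)+\|h\|\,r(x,h)
\]
and $\nu_nf=n^{-1/2}\sum_{k=1}^n\{f(\xi_k)-\E f(\xi_1)\}$. The first three
conditions below are those of \citet{Pol}.

\begin{assumption}\label{as:pol}\quad
\begin{enumerate}[(P-1)]
\item $M(\phi)=\E g(\xi_1,\phi)$ is minimal at $\beta$, where it has a
nonsingular second derivative $\Gamma$.
\item $\E\Delta(\xi_1)=0$ and $\E\|\Delta(\xi_1)\|^2<\infty$.
\item For every positive deterministic sequence $\rho_n\to0$,
\[
\sup_{\|h\|\leq\rho_n}\frac{|\nu_nr(\cdot,h)|}{1+\sqrt n\|h\|}=o_{P^*}(1).
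\]
\item For some constant $A$, we have
$n|J_n(\beta+h)-J_n(\beta)|\leq A(1+\sqrt n\|h\|)$ whenever $\|h\|\leq1$.
Moreover $n\{J_n(\beta+n^{-1/2}\phi)-J_n(\beta)\}\to J_\infty(\phi)$ uniformly
on compact sets.
\end{enumerate}
\end{assumption}

\begin{theo}\label{th:pen}
Suppose that Assumption~\ref{as:pol} and~\eqref{eq:near} hold. Let $W$ be a
centered Gaussian vector with the covariance of $\Delta(\xi_1)$, and put
\[
\LL(\phi,t)=W^T\phi+\tfrac12\phi^T\Gamma\phi+tJ_\infty(\phi).
\]
If $\hu$ satisfies {\rm(ii)} and {\rm(iii)} of Theorem~\ref{th:main}, then
$\sqrt n(\hb_n-\beta)$ converges weakly in $\ell^\infty(T,\R^p)$ to a version
of $\hu$.
\end{theo}

\section{Pathwise M-estimation}\label{sec:path}

Theorem~\ref{th:pen} is a special case of the next result, in which $T$ is any
non-empty set, $\beta$ is any map from $T$ to $\R^p$, and $\Lambda_n$ need not
have the form~\eqref{eq:pen}.

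\begin{theo}\label{th:path}
Suppose that~\eqref{eq:near} holds and that
\[
\Lambda_n(\beta(t)+h,t)-\Lambda_n(\beta(t),t)
=G_n(h,t)+H(h,t)+\|h\|R_n(h,t),
\]
where $H$ is deterministic and:
\begin{enumerate}[\rm(a)]
\item $\sup_{t}\sup_{\|h\|\leq1}n|G_n(h,t)|/(1+\sqrt n\|h\|)=O_{P^*}(1)$;
\item there are symmetric matrices $\Gamma(t)$, with eigenvalues in a fixed
interval $[c,c']\subset(0,\infty)$, such that
$\sup_t\sup_{\|h\|\leq r}|H(h,t)-h^T\Gamma(t)h|=o(r^2)$ as $r\downarrow0$;
\item for all positive random $r_n=o_{P^*}(1)$, measurable or not,
\[
\sup_t\sup_{\|h\|\leq r_n}|R_n(h,t)|=(r_n+n^{-1/2})\,o_{P^*}(1);
\]
\item the processes $\widehat G_n(\phi,t)=nG_n(n^{-1/2}\phi,t)$ converge weakly
to a process $G$ in $\ell^\infty(K\times T)$, for each compact $K\subset\R^p$.
\end{enumerate}
Put $\LL(\phi,t)=G(\phi,t)+\phi^T\Gamma(t)\phi$. If $\hu$ satisfies {\rm(ii)}
and {\rm(iii)} of Theorem~\ref{th:main}, then $\sqrt n(\hb_n-\beta)$ converges
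weakly in $\ell^\infty(T,\R^p)$ to a version of $\hu$.
\end{theo}

\begin{remark}
Theorems~\ref{th:pen} and~\ref{th:path} are Theorems~6 and~7 of \citet{GR},
with two corrections to the arXiv version. There the contrast at $\hb_n(t)$ is
compared only with its value at $\beta(t)$. This allows $\hb_n=\beta$, for
which the conclusion fails in general, so the second line of~\eqref{eq:near} is
needed. Also, the factor $\frac12$ in Theorem~\ref{th:pen} is missing there.
\end{remark}

\section{Conclusion}\label{sec:concl}

The pathwise argmin theorem reduces to the equivalence~\eqref{eq:key}. The
functional $\Psi$ is Lipschitz however large the set of paths may be, and the
uniform separation of the minima identifies where it vanishes. Tightness of the
minimizing paths therefore never has to be established, and neither the
parameter space nor the index set needs to be restricted.

\subsection*{Appendix: proofs of the applications}

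As in \citet{GR}, we check the hypotheses of Theorem~\ref{th:main} for
\[
\hu_n=\sqrt n(\hb_n-\beta),\qquad
\LL_n(\phi,t)=n\bigl\{\Lambda_n(\beta(t)+n^{-1/2}\phi,t)
-\Lambda_n(\beta(t),t)\bigr\}.
\]
In each case (v) holds by the choice of $\hb_n$. Since $\LL_n(0,t)=0$, we have
$\LL_n(\hu_n(t),t)\leq e_n$ for all $t$.

\begin{proof}[Proof of Theorem~\ref{th:lasso}]
Let $T=[0,\tau]$ and $U_n=n^{-1/2}\sum_{k=1}^n\varepsilon_kx_k$. By
Assumption~\ref{as:lasso} and the Lindeberg--Feller theorem, $U_n\wc U$. Here
$e_n=0$ and
\[
\LL_n(\phi,t)=-2U_n^T\phi+\phi^TC_n\phi
+t\bigl(\|\sqrt n\beta+\phi\|_1-\|\sqrt n\beta\|_1\bigr).
\]
On a given compact set $K$, the last bracket equals $J(\phi)$ for large $n$.
Then $\LL_n$ and $\LL$ are the images of $(U_n,C_n)$ and $(U,C)$ under the same
continuous map into $\ell^\infty(K\times T)$. Hence (i) holds and $\LL$ is
tight.

Let $c>0$ be a lower bound for the eigenvalues of $C$ and of $C_n$, for large
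$n$. The function $\LL(\cdot,t)-c\|\cdot\|^2$ is convex. So $\LL(\cdot,t)$ has a
unique minimizer $\hu(t)$, and
$\LL(\phi,t)-\LL(\hu(t),t)\geq c\|\phi-\hu(t)\|^2$, which gives (ii). The
bracket above and $J(\phi)$ are both at most $\sqrt p\,\|\phi\|$ in absolute
value. As $\LL_n(\hu_n(t),t)\leq0$ and $\LL(\hu(t),t)\leq0$, we obtain
\[
\sup_{t\in T}\|\hu_n(t)\|\leq\frac{2\|U_n\|+\tau\sqrt p}{c},\qquad
\sup_{t\in T}\|\hu(t)\|\leq\frac{2\|U\|+\tau\sqrt p}{c},
\]
which give (iv) and (iii).

By Theorem~\ref{th:main} and Remark~\ref{rem:tight}, $\hu_n\wc\hu$ in
$\ell^\infty([0,\tau],\R^p)$ for every $\tau$, with a tight limit. This is
equivalent to weak convergence to a tight limit in the space of locally bounded
functions \citep[Theorem~1.6.1]{VW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}]
Only (i) and (iv) remain to be checked. Let $s_n\geq1$ be random with
$s_n/\sqrt n=o_{P^*}(1)$. Conditions (b) and (c), used with the radius
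$s_n/\sqrt n$, give
\begin{equation}\label{eq:rem}
\sup_t\sup_{\|\phi\|\leq s_n}
\bigl|\LL_n(\phi,t)-\widehat G_n(\phi,t)-\phi^T\Gamma(t)\phi\bigr|
=s_n^2\,o_{P^*}(1).
\end{equation}
With $s_n$ constant, \eqref{eq:rem}, (d) and Slutsky's lemma give (i).

Next take $s_n=1+\sqrt n\,\bigl(1\wedge\sup_t\|\hb_n(t)-\beta(t)\|\bigr)$. With
inner probability tending to $1$, we have $\sup_t\|\hu_n(t)\|=s_n-1\leq\sqrt n$.
In that case $\LL_n(\hu_n(t),t)\leq e_n$, (a), (b) and~\eqref{eq:rem} imply
\[
c\,(s_n-1)^2\leq e_n+s_n\,O_{P^*}(1)+s_n^2\,o_{P^*}(1).
\]
Dividing by $s_n\geq1$ gives $(c-o_{P^*}(1))\,s_n\leq O_{P^*}(1)$. Hence
$s_n=O_{P^*}(1)$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pen}]
Since $\E\Delta(\xi_1)=0$, the decomposition in Theorem~\ref{th:path} holds
with
\begin{gather*}
G_n(h,t)=n^{-1/2}h^T\nu_n\Delta+t\{J_n(\beta+h)-J_n(\beta)\},\\
H(h,t)=M(\beta+h)-M(\beta),\qquad R_n(h,t)=n^{-1/2}\nu_nr(\cdot,h).
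\end{gather*}
By (P-2), $\nu_n\Delta\wc W$. Together with (P-4) and the boundedness of $T$,
this gives (a), and also (d) with $G(\phi,t)=W^T\phi+tJ_\infty(\phi)$. By (P-1),
the gradient of $M$ vanishes at $\beta$ and $\Gamma$ is positive definite, so
(b) holds with $\Gamma(t)=\Gamma/2$. Finally, if $r_n=o_{P^*}(1)$, there is a
positive deterministic sequence $\rho_n\to0$ with $P^*(r_n>\rho_n)\to0$. When
$r_n\leq\rho_n$,
\[
\sup_t\sup_{\|h\|\leq r_n}|R_n(h,t)|\leq(n^{-1/2}+r_n)
\sup_{\|h\|\leq\rho_n}\frac{|\nu_nr(\cdot,h)|}{1+\sqrt n\|h\|},
\]
so (c) follows from (P-3).
\end{proof}

\end{document}
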